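\documentclass[a4paper,10pt]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A diffusion approximation for the supermarket model with general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fluctuations of a network of $N$ queues in which every job joins the shortest of $d$ randomly sampled queues. On bounded time intervals we prove a functional central limit theorem for an arbitrary service time distribution and an arbitrary local service discipline. The limit solves a linear Volterra equation with Gaussian forcing. For first-in first-out service with decreasing hazard rate, and for every subcritical load, we show that the stationary network is within order $N^{-1/2}$ of the mean-field equilibrium. If in addition the service times have finite variance, this order is exact, the stationary fluctuations converge to a stationary Gaussian process, and the limits of large $N$ and large time commute.
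\end{abstract}

\subjclass[2020]{60F17, 60K25, 60K35}
\keywords{Functional central limit theorem, randomized load balancing, mean-field limit, general service times, interchange of limits}

\maketitle

\section{Motivation and setup}

In the supermarket model each arriving job inspects $d$ out of $N$ queues and joins the shortest of them. It is the basic model of randomized load balancing. For large $N$ the proportion of queues of a given length is close to a deterministic mean-field limit, and a diffusion approximation describes the random error. In this paper we establish such an approximation for non-exponential service times, both on bounded time intervals and in equilibrium.

For exponential service times the model is well understood. The mean-field limit was found in \cite{VDK,Mit}. Graham \cite{Graham} proved functional central limit theorems out of equilibrium and in equilibrium. Strong approximations and rates of convergence can be found in \cite{LN,LM,Ying}, and central limit theorems for loss systems in \cite{VM}.

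For general service times the theory has concentrated on laws of large numbers. Aghajani and Ramanan \cite{AR} derived the hydrodynamic limit under first-in first-out (FIFO) service when the service time has a finite mean and a sufficiently regular density. Its invariant states are studied in \cite{AgR}. Bramson, Lu and Prabhakar \cite{BLP12,BLP13} proved that the stationary FIFO network converges to a mean-field equilibrium if the hazard rate is decreasing or the load is small; see also \cite{VH} for hyperexponential service times. The works \cite{LGY,AW} allow non-exponential service, but concern heavy traffic regimes. To the best of our knowledge it has remained open whether Graham's two theorems extend to general service times, and at which rate the convergence in \cite{BLP12} takes place. These are the questions we address.

\subsection{The network dynamics}

We fix $d\ge2$, $\lambda>0$ and a probability distribution $G$ on $(0,\infty)$. Jobs arrive according to a Poisson process of rate $\lambda N$ and have independent sizes with law $G$. Each job draws a \emph{list} of $d$ independent uniform elements of $\{1,\dots,N\}$. It joins the first server on the list whose queue length is minimal within the list. By symmetry, this breaks ties uniformly at random.

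Let $Q_i(t)$ be the number of jobs at server $i$. The cumulated queue length profile is
\[
S^N_k(t):=\frac1N\sum_{i=1}^N\1\{Q_i(t)\ge k\},\qquad k\in\N_0 .
\]
A job joins a queue of length $k$ with probability $(S^N_k)^d-(S^N_{k+1})^d$. Hence a given server with $k$ jobs receives arrivals at rate $r_k(S^N)$, where
\[
r_k(\sigma):=\lambda\sum_{j=0}^{d-1}\sigma_k^{\,j}\,\sigma_{k+1}^{\,d-1-j},\qquad \sigma\in[0,1]^{\N_0}.
\]
With $L:=\lambda d(d-1)$ and $\partial_j:=\partial/\partial\sigma_j$ we have
\begin{equation}\label{rates}
\lambda\sigma_k^{d-1}\le r_k(\sigma)\le\lambda d,\qquad \sum_j|\partial_jr_k(\sigma)|\le L .
\end{equation}

\subsection{Preview of the main results}

Let $s(t)$ denote the mean-field profile and let $\eta^N(t):=\sqrt N\,(S^N(t)-s(t))$. We prove the following.
\begin{enumerate}[label=(\roman*),leftmargin=22pt]
\item For every $G$, every local service discipline and i.i.d.\ initial conditions, $\eta^N$ converges on bounded time intervals to a Gaussian process $\eta$ (Theorem \ref{main1} and Example \ref{ex1}). Neither a density nor a moment of $G$ is needed. The limit solves
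\begin{equation}\label{volterra}
\eta_k(t)=B_k(t)+\int_0^t\sum_{j\ge1}K_{kj}(t,u)\,\eta_j(u)\,du .
\end{equation}
Here $B$ is a centered Gaussian process with the covariance of the indicators $\1\{\bar Q(t)\ge k\}$ of a single mean-field queue $\bar Q$, and the kernel $K$ describes the response of that queue to one additional job.
\item For FIFO service with decreasing hazard rate and every subcritical load, the stationary profile satisfies $\E|S^N_k-s_k|\le C_kN^{-1/2}$, where $s$ is the equilibrium profile (Theorem \ref{main2}).
\item If, moreover, $G$ has finite variance, then the stationary process $\sqrt N(S^N-s)$ converges to a non-degenerate stationary Gaussian process. This process is the limit in law of $\eta(T+\cdot)$ as $T\to\infty$ (Theorem \ref{main3}).
\end{enumerate}

The first difficulty is the choice of a state space. The description in \cite{AR} records the ages of the jobs in service. It leads to transport equations with boundary conditions and requires regularity of $G$. We reveal the size of a job when it arrives and describe each server by its whole history. A history changes only at arrival times, so the network becomes a pure jump system with bounded rates. We then use the classical coupling with independent mean-field copies \cite{Szn}. The form of the resulting covariance is familiar from central limit theorems for mean-field systems such as \cite{ST}. Since the queue length is a discontinuous function of the history, tightness needs a separate argument. We obtain it from Ossiander's theorem \cite{Oss} and an estimate for the servers at which the coupling fails.

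The second and main difficulty is the passage to equilibrium. Arguments for exponential service rest on exponential stability of the mean-field equation, which cannot be expected for heavy-tailed $G$. We use conservation of work instead. In the monotone coupling of \cite{BLP12}, an additional job causes at most one unit of additional expected busy time in the entire network. We deduce that its time-integrated influence on $N(S_k^N)^d$ is bounded, uniformly in $N$ and in the initial state. A comparison of generators, in the spirit of \cite{Ying,Gast}, then gives (ii). For (iii) we must also show that the additional work does not hide in long queues for a time that grows with $N$. This will follow from a form of Little's law.

\subsection{Structure of the paper}

In Section \ref{histories} we introduce histories and couple the network with independent queues. In Section \ref{fluct} we linearize the dynamics, solve the resulting Volterra equation and prove an equicontinuity estimate. Section \ref{influence} analyses the influence of a single job over an infinite time horizon. The main theorems are stated and proved in Section \ref{result}, which ends with two examples. Two elementary identities are proved in the appendix.

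\subsection{Notation}

We write $\mu(f)=\int f\,d\mu$, $\|\sigma\|=\sup_k|\sigma_k|$, $G(a)=G((0,a])$ and $\bar G=1-G$. The letter $C$ denotes finite constants that do not depend on $N$ and may change from line to line. A term $o_\p(1)$ tends to zero in probability as $N\to\infty$. Weak convergence in the space $\ell^\infty(\F)$ of bounded functions on a set $\F$ is understood as in \cite{VW}. If $\hat\sigma$ is the empirical tail function of $N$ independent variables with tail function $\sigma$, the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} implies
\begin{equation}\label{dkw}
N\,\E\|\hat\sigma-\sigma\|^2\le1 .
\end{equation}

\section{The network as a system of histories}\label{histories}

In this section and the next we fix $T<\infty$. Let $\mathbb Y$ be a standard Borel space of initial conditions for one server. A \emph{history} is a finite sequence
\[
\omega=\big(y;(t_1,v_1),\dots,(t_n,v_n)\big),\qquad y\in\mathbb Y,\quad 0<t_1\le\dots\le t_n\le T,
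\]
which lists the initial condition together with the arrival times and sizes of the jobs received. We denote the space of histories by $\HH$ and put $n_t(\omega):=\#\{j:t_j\le t\}$. The history $\omega\oplus(t,v)$ is $\omega$ with one further job. A service discipline enters only through the queue length that it assigns to a history.

\begin{ass}\label{A1}
\begin{enumerate}[label=(\roman*),leftmargin=22pt]
\item The queue length of a server with history $\omega$ is given by a measurable function $(t,\omega)\mapsto q_t(\omega)\in\N_0$. The value $q_t(\omega)$ depends only on $y$ and on the pairs $(t_j,v_j)$ with $t_j\le t$. The function $t\mapsto q_t(\omega)-n_t(\omega)$ is right-continuous and non-increasing.
\item The initial conditions $y_1,\dots,y_N$ are i.i.d.\ with law $\nu$ and independent of the arriving jobs.
\end{enumerate}
\end{ass}

Part (i) holds, for instance, for FIFO, last-in first-out, processor sharing, least attained service and shortest remaining processing time.

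Let $\Pi_1,\dots,\Pi_N$ be independent Poisson random measures on $(0,T]\times(0,\lambda d)\times(0,\infty)$ with intensity $dt\,d\theta\,G(dv)$. We construct the history $H_i(t)$ of server $i$ up to time $t$ as follows. It starts from $y_i$, and at an atom $(t,\theta,v)$ of $\Pi_i$ the job $(t,v)$ is appended if
\[
\theta<r_{Q_i(t-)}\big(S^N(t-)\big),\qquad\text{where } Q_i(t)=q_t(H_i(t)).
\]
If $S^N(t-)$ is replaced in this rule by a deterministic measurable profile $\sigma(t)$, we obtain an autonomous server with queue length $Q^\sigma$. Put $(\mathcal T\sigma)_k(t):=\p(Q^\sigma(t)\ge k)$. Two such servers driven by the same $\Pi_i$ agree until some $\theta$ falls between their rates. By \eqref{rates},
\[
\|\mathcal T\sigma(t)-\mathcal T\sigma'(t)\|\le L\int_0^t\|\sigma(u)-\sigma'(u)\|\,du .
\]
Hence $\mathcal T$ has a unique fixed point $s$, the \emph{mean-field profile}.

Let $\bar H_i$ be the history built from $y_i$, $\Pi_i$ and $s$. The processes $\bar H_i$ are i.i.d. We write $\mu_t$ for the law of $\bar H_1(t)$, set $\mu:=\mu_T$, and let $\mu^N_t$ be the empirical measure of $H_1(t),\dots,H_N(t)$. Finally, let
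\[
\tau_i:=\inf\{t:H_i(t)\ne\bar H_i(t)\},\qquad Y(t):=\#\{i:\tau_i\le t\}.
\]

\begin{lem}\label{coupling}
Under Assumption \ref{A1} we have $\E Y(T)^2\le CN$ and $\sup_{t\le T}\E\|\eta^N(t)\|^2\le C$. Moreover, for every $t\le T$ and every bounded measurable $\varphi:\HH\to\R$,
\begin{equation}\label{lln}
\sum_{k\ge0}\big|(\mu^N_t-\mu_t)(\varphi\1\{q_t=k\})\big|\to0\quad\text{in }L^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{rates}, the counting process $Y$ has intensity at most $L\sqrt N\|\eta^N(t)\|$ for almost all $t$. Splitting $Y$ into its compensator and a martingale gives
\[
\frac{\E Y(t)^2}{N}\le 2L^2T\int_0^t\E\|\eta^N(u)\|^2du+\frac{2L}{\sqrt N}\int_0^t\E\|\eta^N(u)\|\,du .
\]
The profile $S^N(u)$ differs from the empirical profile of the $\bar H_i(u)$ by at most $Y(u)/N$. So \eqref{dkw} yields $\E\|\eta^N(u)\|^2\le2+2\,\E Y(u)^2/N$, and the first two claims follow from Gronwall's inequality.

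Each term in \eqref{lln} tends to zero in probability, by the law of large numbers for the $\bar H_i$ and because $Y(t)/N\to0$. The terms with $k\ge n$ add up to at most $(S^N_n(t)+s_n(t))\sup|\varphi|$. Since $s_n(t)\to0$ as $n\to\infty$ and the whole sum is bounded, \eqref{lln} follows.
\end{proof}

\section{Fluctuations of the empirical measure}\label{fluct}

Assumption \ref{A1} is in force throughout this section. For bounded measurable $f:\HH\to\R$ we set
\[
\eta^N(f):=\sqrt N\,(\mu^N_T-\mu)(f),\qquad B^N(f):=\frac1{\sqrt N}\sum_{i=1}^N\big(f(\bar H_i(T))-\mu(f)\big).
\]
With $\chi_{k,t}:=\1\{q_t\ge k\}$ we have $\eta^N_k(t)=\eta^N(\chi_{k,t})$. Our aim is to express $\eta^N$ through the classical empirical process $B^N$.

\subsection{Linearization of the drift}

Let $\omega$ be a history without arrivals after time $t$. We denote by $f_t(\omega)$ the expectation of $f(\bar H(T))$ when the mean-field server is started from $\omega$ at time $t$, and we put
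\[
f_t^+(\omega):=\int f_t(\omega\oplus(t,v))\,G(dv),\qquad \nabla f_t:=f_t^+-f_t .
\]
Conditioning on the first arrival shows that $t\mapsto f_t(\omega)$ is Lipschitz continuous and that
\begin{equation}\label{backward}
\partial_tf_t(\omega)=-r_{q_t(\omega)}(s(t))\,\nabla f_t(\omega)\quad\text{for almost all }t,\qquad f_T=f .
\end{equation}
For $j\ge1$ we define the kernel
\[
K_j(f,t):=\sum_{k\ge0}\partial_jr_k(s(t))\;\mu_t\big(\1\{q_t=k\}\nabla f_t\big).
\]
By \eqref{rates} it satisfies
\begin{equation}\label{Kbound}
\sum_{j\ge1}|K_j(f,t)|\le L\,\mu_t(|\nabla f_t|).
\end{equation}

\begin{lem}\label{linear}
For every bounded measurable $f$,
\[
\E\Big|\eta^N(f)-B^N(f)-\int_0^T\sum_{j\ge1}K_j(f,t)\,\eta^N_j(t)\,dt\Big|\to0 .
\]
\end{lem}

\begin{proof}
Applying \eqref{backward} along the paths of $H_i$ and $\bar H_i$, we get
\begin{align*}
f(H_i(T))&=f_0(y_i)+\int_0^T\big[r_{Q_i(t)}(S^N(t))-r_{Q_i(t)}(s(t))\big]\nabla f_t(H_i(t))\,dt+\mathcal M_i,\\
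f(\bar H_i(T))&=f_0(y_i)+\bar{\mathcal M}_i .
\end{align*}
Here $\mathcal M_i$ and $\bar{\mathcal M}_i$ are integrals of bounded predictable functions against the compensated measure $\Pi_i$. The two integrands agree at $(t,\theta,v)$ unless $\tau_i<t$ or $\theta$ lies between the two arrival rates. Integrals belonging to different $i$ are orthogonal. Therefore Lemma \ref{coupling} gives
\[
\E\Big(\sum_i(\mathcal M_i-\bar{\mathcal M}_i)\Big)^2\le C\int_0^T\E\big[Y(t)+\sqrt N\|\eta^N(t)\|\big]dt\le C\sqrt N .
\]
Up to an error that vanishes in $L^2$, the difference $\eta^N(f)-B^N(f)$ thus equals
\[
\int_0^T\sum_{k\ge0}\sqrt N\big[r_k(S^N(t))-r_k(s(t))\big]\,\mu^N_t\big(\1\{q_t=k\}\nabla f_t\big)\,dt .
\]
By Taylor's formula and $\eta_0^N=0$, uniformly in $k$,
\[
\Big|\sqrt N\big[r_k(S^N(t))-r_k(s(t))\big]-\sum_{j\ge1}\partial_jr_k(s(t))\,\eta^N_j(t)\Big|\le \frac{C\|\eta^N(t)\|^2}{\sqrt N}.
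\]
It remains to replace $\mu^N_t$ by $\mu_t$. At time $t$ this costs at most $L\|\eta^N(t)\|$ times the sum in \eqref{lln} with $\varphi=\nabla f_t$. The claim follows from Lemma \ref{coupling}, the Cauchy--Schwarz inequality and dominated convergence.
\end{proof}

\subsection{Solution of the Volterra equation}

Put $K_{kj}(t,u):=K_j(\chi_{k,t},u)$. This kernel vanishes for $u>t$, and $\sum_j|K_{kj}(t,u)|\le L$ by \eqref{Kbound}. By Picard iteration the equation
\begin{equation}\label{chistar}
\chi^*_{k,t}(\omega)=\chi_{k,t}(\omega)+\int_0^t\sum_{j\ge1}K_{kj}(t,u)\,\chi^*_{j,u}(\omega)\,du
\end{equation}
has a unique bounded measurable solution. It satisfies $|\chi^*_{k,t}|\le e^{Lt}$, and $\chi^*_{k,t}$ depends only on the history up to time $t$. For any bounded measurable $f$ we define the bounded function
\begin{equation}\label{fstar}
f^*:=f+\int_0^T\sum_{j\ge1}K_j(f,u)\,\chi^*_{j,u}\,du .
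\end{equation}

\begin{lem}\label{expansion}
For every bounded measurable $f$ we have $\E|\eta^N(f)-B^N(f^*)|\to0$.
\end{lem}

\begin{proof}
Let $e_N(f):=\E|\eta^N(f)-B^N(f^*)|$ and $e(f):=\limsup_Ne_N(f)$. By Lemma \ref{coupling}, $e_N(\chi_{j,u})$ is bounded uniformly in $N,j,u$. We apply $B^N$ to \eqref{fstar} and subtract the result from the expansion in Lemma \ref{linear}. The reverse Fatou lemma then yields
\[
e(f)\le\int_0^T\sum_{j\ge1}|K_j(f,u)|\,e(\chi_{j,u})\,du .
\]
In particular, the bounded function $\bar e(t):=\sup_ke(\chi_{k,t})$ satisfies $\bar e(t)\le L\int_0^t\bar e(u)\,du$. Hence $\bar e=0$, and so $e(f)=0$.
\end{proof}

\subsection{Equicontinuity}

Only the $O(\sqrt N)$ servers with $\tau_i\le T$ contribute to $\eta^N-B^N$. The next lemma shows that their histories do not concentrate on sets of small $\mu$-measure. We set
\[
\rho^N(g):=\frac1{\sqrt N}\sum_{i:\,\tau_i\le T}\big[g(H_i(T))+g(\bar H_i(T))\big],\qquad \Gamma_N:=\Big(\int_0^T\|\eta^N(t)\|^2dt\Big)^{1/2}.
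\]

\begin{lem}\label{equi}
There is a constant $C$ such that for every measurable $g:\HH\to[0,1]$,
\[
\rho^N(g)\le C\,\Gamma_N\,\mu(g)^{1/(4d)}+o_\p(1).
\]
\end{lem}

\begin{proof}
Let $b(t):=\mu_t(g_t+g_t^+)\in[0,2]$ and $\bar\rho^N(g):=N^{-1/2}\sum_{i:\tau_i\le T}g(\bar H_i(T))$. Then
\[
\rho^N(g)=2\bar\rho^N(g)+\eta^N(g)-B^N(g).
\]
By Lemma \ref{linear} and \eqref{Kbound}, $\eta^N(g)-B^N(g)\le L\int_0^T\|\eta^N(t)\|b(t)\,dt+o_\p(1)$. We claim that $\bar\rho^N(g)$ obeys the same bound. Write
\[
\sqrt N\,\bar\rho^N(g)=\sum_{i:\,\tau_i\le T}g_{\tau_i}(\bar H_i(\tau_i))+\sum_{i:\,\tau_i\le T}\big[g_T(\bar H_i(T))-g_{\tau_i}(\bar H_i(\tau_i))\big].
\]
The processes $g_t(\bar H_i(t))$ are orthogonal martingales, so the second sum has second moment at most $\E Y(T)\le C\sqrt N$. The first sum differs from its compensator by a term with the same second moment bound. At time $\tau_i$ the history $\bar H_i$ either stays unchanged or receives a job with law $G$. Hence the compensator is at most
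\[
\int_0^T\frac{L\|\eta^N(t)\|}{\sqrt N}\sum_{i=1}^N(g_t+g_t^+)(\bar H_i(t))\,dt .
\]
The law of large numbers and Lemma \ref{coupling} prove the claim. Altogether,
\[
\rho^N(g)\le3L\,\Gamma_N\Big(2\int_0^Tb(t)\,dt\Big)^{1/2}+o_\p(1).
\]

It remains to estimate the integral of $b$. Clearly $\mu_t(g_t)=\mu(g)$. By compensation and optional stopping at the arrival times,
\[
\int_0^T\mu_t\big(r_{q_t}(s(t))\,g_t^+\big)\,dt=\mu(n_T\,g)\le C\mu(g)^{1/2}.
\]
Since $s(t)$ is the tail function of $q_t$ under $\mu_t$, the set $\{s_{q_t}(t)<\eps\}$ has $\mu_t$-measure at most $\eps$. Outside this set $r_{q_t}(s(t))\ge\lambda\eps^{d-1}$, by \eqref{rates}. Thus for all $\eps>0$,
\[
\int_0^Tb(t)\,dt\le T\mu(g)+T\eps+C\eps^{1-d}\mu(g)^{1/2}.
\]
Optimizing over $\eps$ bounds the right-hand side by $C\mu(g)^{1/(2d)}$.
\end{proof}

\section{The influence of a single job}\label{influence}

The constants in Section \ref{fluct} grow exponentially with $T$. In this section we derive the estimates that are needed on an infinite time horizon.

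\begin{ass}\label{A2}
Service is FIFO at unit speed, $G$ has mean one, and $\lambda<1$. Moreover, $\bar G(a)=\exp(-\int_0^ah(u)\,du)$ for a non-increasing function $h:(0,\infty)\to(0,\infty)$.
\end{ass}

We now describe a server by its queue length $z$ and the age $a$ of the job in service, with $a=0$ if $z=0$. The network is then a Markov process $X$ with states $x=(z_i,a_i)_{i\le N}$ and semigroup $(P_t)$. We write $S(x)$ for the profile of $x$. Let $R_a$ be the residual size of a job of age $a$, so that $\p(R_a>u)=\bar G(a+u)/\bar G(a)$. It is stochastically increasing in $a$. Hence $m(a):=\E R_a$ is non-decreasing, with $m(0)=1$.

We use two known facts, both valid under Assumption \ref{A2}.
\begin{enumerate}[label=(F\arabic*),leftmargin=28pt]
\item For each $N$ the network has a unique stationary law $\pi_N$, and $X(t)$ converges to $\pi_N$ in total variation from every initial state \cite{FC,Bramson}. The stability condition of these papers holds because the jobs whose list lies in a given set of $n$ servers arrive at rate $\lambda N(n/N)^d<n$.
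\item There is a law $\pi$ of $(z,a)$ with the following property. If $s_k:=\pi(z\ge k)$, then $\pi$ is stationary for the single FIFO queue whose arrival rate at length $k$ is $r_k(s)$. This is the equilibrium environment of \cite{BLP12}; see also \cite[Section 2]{BLP13}.
\end{enumerate}
From now on $s$ denotes this equilibrium profile. The network started from $\pi^{\otimes N}$ satisfies Assumption \ref{A1}, if we let $y$ consist of $(z,a)$ and the remaining sizes of the jobs present. Its mean-field profile is $s(t)\equiv s$.

Two properties of $\pi$ will be needed. First, $\pi(z=k)>0$ for all $k$. This is clear for $k=0$. If it holds for $k$, then $r_k(s)>0$ by \eqref{rates}, so it holds for $k+1$. Second, in the stationary queue services start at a constant mean rate, and a service outlasts time $a$ with probability $\bar G(a)$. Therefore
\begin{equation}\label{age}
\pi(z\ge1,\ a\in da)=s_1\bar G(a)\,da .
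\end{equation}

\subsection{The monotone coupling}

We order states coordinatewise. Networks with different initial states are coupled as follows. They use the same arrival times and lists, and the same independent unit rate Poisson random measures $\Lambda_1,\dots,\Lambda_N$ on $(0,\infty)^2$. A busy server $i$ completes its job at time $t$ if $\Lambda_i$ has an atom $(t,\theta)$ with $\theta<h(a_i(t-))$. The following monotonicity is due to \cite{BLP12}. We include the proof because its details are used below.

\begin{lem}\label{monotone}
Under Assumption \ref{A2}, $X(0)\le X'(0)$ implies $X(t)\le X'(t)$ for all $t$.
\end{lem}

\begin{proof}
The order is clearly preserved between jumps. If server $i$ has a departure in $X'$ and is busy in $X$, then it also has a departure in $X$, because $h(a_i')\le h(a_i)$. A departure resets the age to zero, so departures preserve the order.

Suppose that a job joins server $J$ in $X$ and server $J'$ in $X'$. If $z_J=z'_J$, then $z'_J\le z_i\le z'_i$ for all $i$ on the list, and the first inequality is strict for the entries preceding $J$. In that case $J'=J$. Thus
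\begin{equation}\label{route}
J\ne J'\quad\Longrightarrow\quad z_J<z'_J ,
\end{equation}
and arrivals preserve the order as well.
\end{proof}

Let $x^{+i}$ be the state $x$ with $z_i$ increased by one. In the rest of this section $X(0)=x$ and $X'(0)=x^{+i}$. For a function $F$ of the state we write
\[
\Delta F(t):=F(X'(t))-F(X(t)).
\]
With $\kappa:=\frac12\int v^2G(dv)$ we introduce the functions
\begin{gather*}
Z:=\sum_iz_i,\qquad M:=\sum_i\big(m(a_i)-1\big),\qquad W:=Z+M,\qquad \Phi_\ell:=\sum_i z_i\wedge\ell=N\sum_{k=1}^\ell S_k,\\
U:=\sum_i\Big(\kappa(z_i-1)+\tfrac12\E R_{a_i}^2\Big),\qquad V:=\sum_i\Big(z_im(a_i)+\tfrac12z_i(z_i-1)\Big),
\end{gather*}
where $U$ is used only if $\kappa<\infty$. All of them are non-decreasing in the state. The function $W$ is the expected work in the network, and $V$ is the expected total remaining sojourn time of the jobs present. Finally, let $\Theta(x)$ be the average over all lists of $z_J+m(a_J)$, where $J$ is the server selected in state $x$. This is the expected sojourn time of a new job. By Lemma \ref{balance} in the appendix,
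\begin{align}
\E\,\Delta W(t)&=1-\int_0^t\E\big[N\Delta S_1(u)\big]du,\label{bW}\\
\E\,\Delta U(t)&=\kappa-\int_0^t\E\big[N\Delta S_1(u)+\Delta M(u)\big]du,\label{bU}\\
\E\,\Delta V(t)&=z_i+m(a_i)+\int_0^t\E\big[\lambda N\Delta\Theta(u)-\Delta Z(u)\big]du.\label{bV}
\end{align}

\subsection{A uniform bound on the total influence}

Let $D_{x,i}(t):=\E\,\Delta W(t)$ be the additional work that remains at time $t$. By \eqref{bW} and Lemma \ref{monotone}, $D_{x,i}$ is non-increasing, takes values in $[0,1]$, and satisfies
\begin{equation}\label{busy}
\int_T^\infty\E\big[N\Delta S_1(t)\big]dt\le D_{x,i}(T).
\end{equation}
The next lemma transfers this bound from the first level to all levels. The process $\Delta\Phi_\ell$ is non-negative and has jumps $\pm1$. We denote by $\cN_\ell(u,t]$ the number of its upward jumps in $(u,t]$.

\begin{lem}\label{total}
Under Assumption \ref{A2} there are constants $C_\ell$, $\ell\ge1$, such that for all $N,x,i$ and $T\ge0$,
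\[
\E\,\cN_\ell(T,\infty)+N\int_T^\infty\E\,\Delta(S_\ell^d)(t)\,dt\le C_\ell\,D_{x,i}(T).
\]
\end{lem}

\begin{proof}
An arriving job increases $\Phi_\ell$ unless all queues on its list have length at least $\ell$. Hence arrivals never increase $\Delta\Phi_\ell$, and they decrease it at rate $\lambda N\Delta(S^d_\ell)$. Since $0\le\Delta\Phi_\ell\le\Delta W$,
\[
\lambda N\int_T^\infty\E\,\Delta(S_\ell^d)(t)\,dt\le D_{x,i}(T)+\E\,\cN_\ell(T,\infty).
\]
It therefore suffices to bound the expected number of upward jumps.

An upward jump at time $\sigma$ is caused by a departure from some server $j$ in $X$. Just after it we have $a_j=0$, $z_j\le\ell-1$ and $z_j<z'_j$. Let $\sigma'\ge\sigma$ be the first time at which $j$ is empty in $X$. We call the jump \emph{successful} if
\begin{itemize}[leftmargin=22pt]
\item server $j$ is on no list during $(\sigma,\sigma+\ell]$,
\item each of its $z_j$ remaining services in $X$ lasts at most one unit of time, and
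\item $\Lambda_j$ has no atom $(\sigma'+u,\theta)$ with $0<u\le1$ and $\theta<h(u)$.
\end{itemize}
Server $j$ appears on lists at rate at most $\lambda d<d$. By the strong Markov property, the conditional probability of success given the past up to $\sigma$ is at least $c_\ell:=e^{-d\ell}G(1)^{\ell-1}\bar G(1)>0$.

Consider a successful jump. Then $\sigma'+1\le\sigma+\ell$. Up to time $\sigma'$, every departure from $j$ in $X'$ is also a departure in $X$. So $j$ is still busy in $X'$ at time $\sigma'$. Its hazard rate at time $\sigma'+u$ is at most $h(u)$, so it stays busy until $\sigma'+1$. Thus $j$ is idle in $X$ and busy in $X'$ throughout $[\sigma',\sigma'+1]$.

For a given server, the intervals that belong to different emptying times $\sigma'$ are disjoint. Each $\sigma'$ belongs to at most $\ell$ successful jumps, because no job joins the server between such a jump and $\sigma'$. Together with \eqref{busy} this gives
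\[
c_\ell\,\E\,\cN_\ell(T,\infty)\le\ell\int_T^\infty\E\big[N\Delta S_1(t)\big]dt\le\ell\,D_{x,i}(T).\qedhere
\]
\end{proof}

\subsection{Decay of the additional work}

For the central limit theorem we need the additional work to disappear on a time scale that does not depend on $N$. This is the only place where a second moment is used.

\begin{ass}\label{A3}
The distribution $G$ has finite variance, that is, $\kappa<\infty$.
\end{ass}

In this subsection $x$ is random with law $\pi^{\otimes N}$, and $i=1$. We put
\[
A_k(x):=\frac1N\sum_jm(a_j)\1\{z_j\ge k\},\qquad \alpha_k:=\pi\big(m(a)\1\{z\ge k\}\big).
\]
Since $\bar G(a+T)\ge\bar G(a)\bar G(T)$, equation \eqref{age} shows that for every $T\ge0$,
\begin{equation}\label{mint}
\pi\big(m(a+T)\big)\le m(T)+\frac1{\bar G(T)}\int_0^\infty\!\!\int_a^\infty\bar G(u)\,du\,da=m(T)+\frac{\kappa}{\bar G(T)}<\infty .
\end{equation}
In particular $\alpha_0<\infty$ and $\alpha_k\to0$. We first check that averages over the network may be replaced by their limits, even when they are weighted by $\Delta Z$.

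\begin{lem}\label{replace}
Let Assumptions \ref{A2} and \ref{A3} hold, and fix $k\ge0$ and $T<\infty$. Then
\[
\E\Big[\Big(|S_k(X(t))-s_k|+|S_k(X'(t))-s_k|+|A_k(X(t))-\alpha_k|\Big)\Delta Z(t)\Big]
\]
is bounded uniformly in $N$ and $t\le T$, and tends to zero as $N\to\infty$ for each $t\le T$.
\end{lem}

\begin{proof}
We begin by showing that $\E\,\Delta Z(t)^2\le C$ for $t\le T$. Let $\mathcal C_0:=\{1\}$. Whenever a list meets $\mathcal C_{t-}$, add all its entries to this set. The servers outside $\mathcal C_T$ have the same trajectory on $[0,T]$ in both networks. The set grows by at most $d-1$ elements at a time, at rate at most $d|\mathcal C_t|$. Hence $\E|\mathcal C_T|^2\le C$. Moreover,
\[
\Delta Z(t)\le1+\sum_{j\in\mathcal C_T}\delta_j ,
\]
where $\delta_j$ is the number of departures from $j$ in $X$ during $[0,T]$. Condition on $x$, the arrival times and the lists. This determines $\mathcal C_T$, while $\delta_j-1$ is stochastically dominated by the number of renewals in $[0,T]$ of a renewal process with step law $G$. That number has a finite second moment, which proves the bound.

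By \eqref{lln}, the average over all servers of a bounded measurable function of $(z_j(t),a_j(t))$ converges in $L^2$ to its $\pi$-mean. Also $0\le S_k(X')-S_k(X)\le\Delta Z/N$. The Cauchy--Schwarz inequality thus settles the first two terms, and also the third one if $m$ is replaced by $m\wedge c$ for a constant $c$.

Because $a_j(t)\le a_j(0)+T$, this truncation changes $A_k(X(t))$ by at most $N^{-1}\sum_j(m(a_j(0)+T)-c)^+$. This is a function of $x$, and $\E[\Delta Z(t)\mid x]\le D_{x,1}(t)\le1$. So the total truncation error is at most $2\pi((m(a+T)-c)^+)$. By \eqref{mint} it is finite and tends to zero as $c\to\infty$.
\end{proof}

\begin{lem}\label{decay}
Under Assumptions \ref{A2} and \ref{A3},
\[
\eps(T):=\limsup_{N\to\infty}\int D_{x,1}(T)\,\pi^{\otimes N}(dx)\longrightarrow0\qquad\text{as }T\to\infty .
\]
\end{lem}

\begin{proof}
We first estimate $\Delta\Theta$ for two ordered states $x\le x'$. Fix $\ell\ge1$. Let $J$ and $J'$ be the servers selected from the same random list in $x$ and $x'$, and let $\langle\cdot\rangle$ denote the average over lists. Since $\langle z_J\rangle=\sum_{k\ge1}S_k^d$ and $d\ge2$,
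\[
N\langle z'_{J'}-z_J\rangle\le d\sum_{k\ge1}S_k(x')^{d-1}N\Delta S_k\le d\,\Delta\Phi_\ell+d\,S_\ell(x')\,\Delta Z .
\]
Next,
\[
m(a'_{J'})-m(a_J)\le\big[m(a'_{J'})-m(a_{J'})\big]+m(a_{J'})\1\{J\ne J'\}.
\]
A given server is on the list with probability at most $d/N$, and two given servers with probability at most $d^2/N^2$. If $J\ne J'$, then $z_J<z'_J$ by \eqref{route}, and $z_{J'}\ge z_J$. Therefore
\[
N\langle m(a'_{J'})-m(a_J)\rangle\le d\,\Delta M+d^2\sum_{j:\,z_j<z_j'}A_{z_j}(x)\le d\,\Delta M+d^2A_0(x)\,\Delta\Phi_\ell+d^2A_\ell(x)\,\Delta Z,
\]
where we have split the sum according to whether $z_j<\ell$. Adding the two estimates gives
\begin{equation}\label{theta}
N\Delta\Theta\le d\,\Delta M+\big(d+d^2A_0(x)\big)\Delta\Phi_\ell+\big(d\,S_\ell(x')+d^2A_\ell(x)\big)\Delta Z .
\end{equation}
We now choose $\ell$ such that $d\,s_\ell+d^2\alpha_\ell\le\frac12$.

Fix $b,T<\infty$, and let $E_b$ be the event that $z_1+m(a_1)\le b$ in the initial state $x$. For non-decreasing $F$ put
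\[
I(F):=\limsup_{N\to\infty}\int_0^T\E\big[\Delta F(t)\1_{E_b}\big]dt .
\]
Since $\Delta U\ge0$, equation \eqref{bU} gives $I(M)\le\kappa$. Since $\Delta(S_k^d)\ge S_k(X)^{d-1}\Delta S_k$ and $N\Delta S_k\le\Delta Z$, Lemmata \ref{total} and \ref{replace} give
\[
I(\Phi_\ell)\le C':=\sum_{k=1}^\ell C_k\,s_k^{1-d}<\infty .
\]
We insert \eqref{theta} into \eqref{bV} and use $\Delta V\ge0$, $\lambda<1$, $\Delta\Phi_\ell\le\Delta Z$ and Lemma \ref{replace}. This yields
\[
I(Z)\le b+d\kappa+(d+d^2\alpha_0)\,C'+\tfrac12I(Z).
\]
As $I(Z)\le T<\infty$, we conclude that $I(W)\le I(Z)+I(M)\le2b+C''$, where $C''$ depends neither on $T$ nor on $b$. The function $D_{x,1}$ is non-increasing and bounded by one. Hence
\[
\eps(T)\le\frac{2b+C''}{T}+\pi\big(z+m(a)>b\big).
\]
Letting first $T\to\infty$ and then $b\to\infty$ completes the proof.
\end{proof}

\section{Convergence of the fluctuation process}\label{result}

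\subsection{Bounded time intervals}

For a class $\F$ of functions on $\HH$, let $N_{[\,]}(\eps,\F)$ be the least number of brackets $\{f:\underline f\le f\le\overline f\}$ with $\|\overline f-\underline f\|_{L^2(\mu)}\le\eps$ that cover $\F$. Let $B$ be the centered Gaussian process on $L^2(\mu)$ with covariance $\Cov_\mu(f,g)$. Ossiander's theorem (\cite{Oss}, \cite[Theorem 2.5.6]{VW}) states that $B^N$ converges weakly in $\ell^\infty(\F)$ to a tight version of $B$ whenever
\begin{equation}\label{entropy}
\int_0^1\sqrt{\log N_{[\,]}(\eps,\F)}\,d\eps<\infty .
\end{equation}
Our first main result shows that the same condition suffices for the interacting network.

\begin{thm}\label{main1}
Let $G$ be any distribution on $(0,\infty)$, let $\lambda>0$, and let Assumption \ref{A1} hold. Let $\F$ be a class of measurable functions $\HH\to[0,1]$ that satisfies \eqref{entropy}. Then
\[
\eta^N\Rightarrow\eta\quad\text{in }\ell^\infty(\F),\qquad\text{where }\eta(f):=B(f^*).
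\]
The limit is a centered Gaussian process whose paths are uniformly continuous for the $L^2(\mu)$-distance. With $\eta_j(t):=\eta(\chi_{j,t})$ it satisfies
\begin{equation}\label{limit}
\eta(f)=B(f)+\int_0^T\sum_{j\ge1}K_j(f,t)\,\eta_j(t)\,dt ,
\end{equation}
the integral being taken in $L^2(\p)$.
\end{thm}

For $f=\chi_{k,t}$, equation \eqref{limit} is \eqref{volterra}. By Gronwall's inequality the latter has only one measurable solution that is bounded in $L^2(\p)$.

\begin{proof}
The finite dimensional distributions converge by Lemma \ref{expansion} and the classical central limit theorem. Equation \eqref{limit} follows by applying the bounded linear map $B:L^2(\mu)\to L^2(\p)$ to \eqref{fstar}.

The class $\F$ is totally bounded in $L^2(\mu)$, and on $\F$ the $L^1(\mu)$- and $L^2(\mu)$-distances are uniformly equivalent. By \cite[Theorems 1.5.4 and 1.5.7]{VW} it remains to show that $\eta^N$ is asymptotically uniformly equicontinuous. For $B^N$ this follows from Ossiander's theorem, so we only need to consider $R^N:=\eta^N-B^N$.

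Given $\eps>0$, cover $\F$ by finitely many brackets with $[0,1]$-valued endpoints and $L^1(\mu)$-size at most $\eps$. Let $f_1,f_2\in\F$ satisfy $\mu(|f_1-f_2|)\le\eps$, and let $[\underline f_1,\overline f_1]$ and $[\underline f_2,\overline f_2]$ be their brackets. The function $g:=\overline f_1\vee\overline f_2-\underline f_1\wedge\underline f_2$ satisfies $|f_1-f_2|\le g\le1$ and $\mu(g)\le3\eps$. Hence $|R^N(f_1)-R^N(f_2)|\le\rho^N(g)$. Only finitely many functions $g$ occur, so Lemma \ref{equi} gives
\[
\sup_{\mu(|f_1-f_2|)\le\eps}|R^N(f_1)-R^N(f_2)|\le C\,\Gamma_N\,\eps^{1/(4d)}+o_\p(1).
\]
Since $\sup_N\E\,\Gamma_N^2<\infty$ by Lemma \ref{coupling}, the claim follows.
\end{proof}

The theorem applies to the queue length profile.

\begin{lem}\label{brackets}
Under Assumption \ref{A1}, the class $\F_\ell:=\{\chi_{k,t}:1\le k\le\ell,\ t\le T\}$ satisfies \eqref{entropy} for every $\ell$. If $\mu(q_0)<\infty$, then so does $\bigcup_\ell\F_\ell$.
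\end{lem}

\begin{proof}
The path $t\mapsto q_t\wedge\ell$ has at most $\ell+2n_T$ jumps, and $\mu(n_T)\le\lambda dT$. So we can choose $O(\eps^{-2})$ points $0=u_0<u_1<\dots<u_p=T$ such that the expected number of jumps in each $(u_j,u_{j+1})$ is at most $\eps^2$. For $t\in[u_j,u_{j+1})$, the function $\chi_{k,t}$ equals $\chi_{k,u_j}$ outside the event that such a jump occurs. Hence $N_{[\,]}(\eps,\F_\ell)=O(\eps^{-2})$.

If $\mu(q_0)<\infty$, we argue in the same way with $q$, which has at most $q_0+2n_T$ jumps. All levels $k\ge k_0:=\eps^{-2}\mu(q_0+n_T)$ fit into the single bracket $[0,\1\{q_0+n_T\ge k_0\}]$. This gives $O(\eps^{-4})$ brackets.
\end{proof}

\subsection{Equilibrium}

We compare the stationary network with the network started from $\pi^{\otimes N}$. By Lemma \ref{duhamel} in the appendix, \eqref{rates} and (F1), every bounded measurable $F$ and every $T\ge0$ satisfy
\begin{equation}\label{compare}
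\big|\pi_N(F)-\pi^{\otimes N}(P_TF)\big|\le L\sum_{i=1}^N\int\|S(x)-s\|\int_T^\infty\big|P_uF(x^{+i})-P_uF(x)\big|\,du\ \pi^{\otimes N}(dx).
\end{equation}
The right-hand side involves only the product law. Under this law $\|S(x)-s\|$ is of order $N^{-1/2}$, by \eqref{dkw}.

\begin{thm}\label{main2}
Under Assumption \ref{A2} there is, for every $k\ge1$, a constant $C=C(k,d,\lambda,G)$ such that
\[
\pi_N\big(|S_k-s_k|\big)\le\frac{C}{\sqrt N}\qquad\text{for all }N .
\]
\end{thm}

\begin{proof}
Let $F:=|S_k^d-s_k^d|$. The monotone coupling gives $|P_uF(x^{+i})-P_uF(x)|\le\E\,\Delta(S_k^d)(u)$. By Lemma \ref{total}, the integral of this quantity over $u\ge0$ is at most $C_k/N$. So \eqref{compare} with $T=0$ and \eqref{dkw} yield
\[
\pi_N(F)\le\pi^{\otimes N}(F)+\frac{LC_k}{\sqrt N}\le\frac{d+LC_k}{\sqrt N}.
\]
Finally, $|S_k-s_k|\le s_k^{1-d}F$ and $s_k>0$.
\end{proof}

In the next theorem $(\eta_k(t))_{k\ge1,\,t\ge0}$ denotes the limit of Theorem \ref{main1} for the network started from $\pi^{\otimes N}$. A stationary queue has no fixed jump times, so $t\mapsto\chi_{k,t}$ is continuous in $L^2(\mu)$. Therefore each $\eta_k$ has continuous paths.

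\begin{thm}\label{main3}
Let Assumptions \ref{A2} and \ref{A3} hold, and let the network be started from its stationary law $\pi_N$. There is a stationary centered Gaussian process $\eta^\infty=(\eta_k^\infty)_{k\ge1}$ with continuous paths such that for all $\ell\ge1$ and $\tau<\infty$,
\[
\big(\sqrt N(S^N_k-s_k)\big)_{1\le k\le\ell}\ \Rightarrow\ (\eta^\infty_k)_{1\le k\le\ell}\qquad\text{in }\mathcal D([0,\tau];\R^\ell).
\]
In the same sense $\eta(T+\cdot)\Rightarrow\eta^\infty$ as $T\to\infty$. Moreover, $\Var\eta_k^\infty(0)>0$ for every $k$, so the order $N^{-1/2}$ in Theorem \ref{main2} is exact.
\end{thm}

\begin{proof}
We equip $\R^\ell$ with the $1$-norm, and $\mathcal D:=\mathcal D([0,\tau];\R^\ell)$ with the usual complete Skorokhod metric. This metric is dominated by the uniform distance. Let $\Psi:\mathcal D\to[-1,1]$ be $1$-Lipschitz. Fix a Lipschitz function $\phi:[0,1]\to[0,1]$ that vanishes on $[0,s_\ell^d/3]$ and equals one on $[2s_\ell^d/3,1]$. We put
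\[
\xi(t):=\big(\sqrt N(S_k(X(t))-s_k)\big)_{1\le k\le\ell},\qquad F(x):=\phi\big(S_\ell(x)^d\big)\,\E_x\Psi(\xi).
\]
The constants below do not depend on $\Psi$, $T$, $x$ or $i$.

\emph{Step 1: the influence of a job on $F$.} In the monotone coupling of $x$ and $x^{+i}$ we have $|\xi'(t)-\xi(t)|_1=N^{-1/2}\Delta\Phi_\ell(t)$ and
\[
\sup_{u\le t\le u+\tau}\Delta\Phi_\ell(t)\le\Delta\Phi_\ell(u)+\cN_\ell(u,u+\tau].
\]
If $\phi(S_\ell(X(u))^d)>0$, then $S_k(X(u))^{d-1}\ge s_\ell^d/3$ for all $k\le\ell$. In that case $\Delta\Phi_\ell(u)\le CN\sum_{k\le\ell}\Delta(S_k^d)(u)$. The cutoff factors of the two networks differ by at most $C\Delta(S_\ell^d)(u)$. Hence
\[
\big|P_uF(x^{+i})-P_uF(x)\big|\le\frac C{\sqrt N}\,\E\Big[N\sum_{k=1}^\ell\Delta(S_k^d)(u)+\cN_\ell(u,u+\tau]\Big].
\]
By Lemma \ref{total}, the integral over $u\ge T$ is at most $CN^{-1/2}D_{x,i}(T)$. We insert this into \eqref{compare}. Symmetry, the Cauchy--Schwarz inequality, \eqref{dkw} and $D_{x,1}\le1$ give
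\begin{equation}\label{key}
\big|\pi_N(F)-\pi^{\otimes N}(P_TF)\big|\le C\Big(\int D_{x,1}(T)\,\pi^{\otimes N}(dx)\Big)^{1/2}.
\end{equation}

\emph{Step 2: interchange of limits.} The factor $\phi(S_\ell^d)$ tends to one in probability under $\pi_N$ by Theorem \ref{main2}, and under $\pi^{\otimes N}P_T$ by Lemma \ref{coupling}. Let $\gamma_T$ be the law of $(\eta_k(T+\cdot))_{k\le\ell}$ on $\mathcal D$. By Theorem \ref{main1} and Lemma \ref{brackets}, applied with horizon $T+\tau$, we have $\pi^{\otimes N}(P_TF)\to\gamma_T(\Psi)$. So \eqref{key} implies
\begin{equation}\label{final}
\limsup_{N\to\infty}\big|\E_{\pi_N}\Psi(\xi)-\gamma_T(\Psi)\big|\le C\eps(T)^{1/2}.
\end{equation}
In particular $|\gamma_T(\Psi)-\gamma_{T'}(\Psi)|\le C\eps(T)^{1/2}+C\eps(T')^{1/2}$, uniformly in $\Psi$. By Lemma \ref{decay}, $(\gamma_T)$ is Cauchy for the bounded Lipschitz metric. As $\mathcal D$ is complete and separable, $\gamma_T$ converges weakly to a probability measure $\gamma_\infty$. Letting $T\to\infty$ in \eqref{final} shows that the law of $\xi$ under $\pi_N$ converges to $\gamma_\infty$.

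The continuous paths form a closed subset of $\mathcal D$, so they carry $\gamma_\infty$. Its finite dimensional marginals are therefore limits of centered Gaussian laws, and hence centered Gaussian. The limits for different $\ell$ and $\tau$ are consistent, and they inherit stationarity from $\xi$.

\emph{Step 3: non-degeneracy.} It suffices to bound $\Var\eta_k(T)=\Var_\mu\chi^*_{k,T}$ from below, uniformly in $T\ge1$. Let $0<\delta\le1$, and let $\mathcal G$ be the $\sigma$-field of the history up to time $T-\delta$. We split the integral in \eqref{chistar} at $T-\delta$ and iterate the equation on $[T-\delta,T]$. This shows that $\chi^*_{k,T}-\chi_{k,T}$ is the sum of a $\mathcal G$-measurable function and a function bounded by $e^{L\delta}-1$. Thus
\[
\big(\Var_\mu\chi^*_{k,T}\big)^{1/2}\ge\Big(\E_\mu\Var_\mu(\chi_{k,T}\mid\mathcal G)\Big)^{1/2}-(e^{L\delta}-1).
\]
Consider the event in $\mathcal G$ that $q_{T-\delta}=k-1$ and that the job then in service, if any, has residual size greater than one. It has probability at least $\pi(z=k-1)\bar G(1)>0$. On this event the conditional probability of $\chi_{k,T}=0$ is at least $e^{-d}$, and that of $\chi_{k,T}=1$ is at least $(1-e^{-r_{k-1}(s)\delta})\bar G(1)$. So the right-hand side above is at least $c\sqrt\delta-(e^{L\delta}-1)$, with $c>0$ independent of $T$ and $\delta$. This is positive for small $\delta$.
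\end{proof}

\begin{rem}
Theorem \ref{main2} holds for every decreasing hazard rate distribution with finite mean, as does the law of large numbers in \cite{BLP12}. We do not know whether Assumption \ref{A3} can be removed from Theorem \ref{main3}; it enters only through Lemma \ref{decay}. Our equilibrium arguments rely on monotonicity and say nothing about other hazard rates. Renewal arrivals, which are allowed in \cite{AR}, are not treated here either.
\end{rem}

\subsection{Examples}

\begin{ex}\label{ex1}
Start the network empty. By Theorem \ref{main1} and Lemma \ref{brackets},
\[
\big(\sqrt N(S^N_k(t)-s_k(t))\big)_{k\ge1,\,t\le T}\ \Rightarrow\ (\eta_k(t))_{k\ge1,\,t\le T}\qquad\text{in }\ell^\infty(\N\times[0,T]),
\]
where $\eta$ solves \eqref{volterra}. This holds, for instance, for FIFO with deterministic job sizes, for processor sharing with lognormal sizes, and for shortest remaining processing time with sizes of infinite mean. Lemma \ref{expansion} also gives joint asymptotic normality with any finite number of bounded statistics of the histories. One example is the proportion of servers whose queue exceeds a given level at some time in $[0,T]$.
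\end{ex}

\begin{ex}\label{ex2}
Theorem \ref{main3} applies at every load $\lambda<1$ to the following distributions, normalized to mean one: all hyperexponential distributions, Weibull and gamma distributions with shape parameter at most one, and the Pareto distributions $\bar G(a)=(1+a/(\beta-1))^{-\beta}$ with $\beta>2$. Theorem \ref{main2} covers all $\beta>1$.

In equilibrium, \eqref{volterra} is a convolution equation whose ingredients come from a single queue. Let $\bar Q$ be the queue of (F2) and let $p_k(t;z,a):=\p_{(z,a)}(\bar Q(t)\ge k)$. For $d=2$ we have $r_k(s)=\lambda(s_k+s_{k+1})$, and for $u\le t$,
\begin{align*}
\E\big[B_j(u)B_k(t)\big]&=\p_\pi\big(\bar Q(u)\ge j,\ \bar Q(t)\ge k\big)-s_js_k,\\
K_{kj}(t,u)&=\lambda\int_{\{z\in\{j-1,j\}\}}\big[p_k(t-u;z+1,a)-p_k(t-u;z,a)\big]\,\pi(dz,da).
\end{align*}
The covariance of $\eta^\infty$ is the large-time limit of the covariance of the solution of this equation.
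\end{ex}

\appendix

\section{Two identities for the FIFO network}

We use the notation of Section \ref{influence} and suppose that Assumption \ref{A2} holds.

\begin{lem}\label{balance}
For every state $x$ and $t\ge0$,
\begin{align*}
P_tW(x)&=W(x)+\int_0^tP_u\big(\lambda N-NS_1\big)(x)\,du,\\
P_tU(x)&=U(x)+\int_0^tP_u\big(\lambda N\kappa-NS_1-M\big)(x)\,du\qquad\text{if }\kappa<\infty,\\
P_tV(x)&=V(x)+\int_0^tP_u\big(\lambda N\Theta-Z\big)(x)\,du,
\end{align*}
and all terms are finite. Consequently \eqref{bW}, \eqref{bU} and \eqref{bV} hold.
\end{lem}

\begin{proof}
Routing depends only on queue lengths. So, given the path of $X$ up to time $t$, the remaining job sizes are independent, with the law of $R_{a_i}$ for the job in service at $i$ and with law $G$ for waiting jobs. Hence $W$, $U$ and $V$ are the conditional expectations of the following three quantities, in this order.
\begin{itemize}[leftmargin=22pt]
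\item The sum of the remaining sizes. It decreases at rate $NS_1$, and an arrival increases it by one in the mean.
\item Half the sum of the squared remaining sizes. Its rate of decrease is the sum of the residual sizes of the jobs in service, with conditional mean $NS_1+M$. An arrival increases it by $\kappa$ in the mean.
\item The sum of the remaining sojourn times of the jobs present. Under FIFO these are not affected by later arrivals. The sum decreases at rate $Z$, and an arrival increases it by $\Theta$ in conditional mean.
\end{itemize}
Taking expectations gives the three identities. All terms are finite because the number of arrivals in $[0,t]$ is Poisson and all ages are at most $\max_ia_i+t$. Finally, passing from $x$ to $x^{+i}$ increases $W$, $U$ and $V$ by $1$, $\kappa$ and $z_i+m(a_i)$, respectively.
\end{proof}

\begin{lem}\label{duhamel}
For every bounded measurable $F$ and $0\le T\le t$,
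\[
\pi^{\otimes N}(P_tF)-\pi^{\otimes N}(P_TF)=\int_T^t\!\int\sum_{i=1}^N\big[r_{z_i}(S(x))-r_{z_i}(s)\big]\big[P_uF(x^{+i})-P_uF(x)\big]\,\pi^{\otimes N}(dx)\,du .
\]
\end{lem}

\begin{proof}
Let $(P^0_t)$ be the semigroup of the network without arrivals, and let $(\bar P_t)$ be the semigroup of $N$ independent copies of the queue in (F2). Define the bounded operators
\[
\A F(x):=\sum_ir_{z_i}(S(x))\big[F(x^{+i})-F(x)\big],\qquad \bar\A F(x):=\sum_ir_{z_i}(s)\big[F(x^{+i})-F(x)\big].
\]
Adding jumps at a bounded rate to $P^0$ gives the uniformly convergent series
\[
P_t=\sum_{n\ge0}\int_{0<u_1<\dots<u_n<t}P^0_{u_1}\A P^0_{u_2-u_1}\cdots\A P^0_{t-u_n}\,du_1\cdots du_n ,
\]
and the same series with $\bar\A$ represents $\bar P_t$. Write $\A=\bar\A+(\A-\bar\A)$ and group the terms according to the first factor $\A-\bar\A$. This gives
\[
P_t=\bar P_t+\int_0^t\bar P_{t-u}(\A-\bar\A)P_u\,du .
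\]
Since $\pi^{\otimes N}$ is invariant for $\bar P$, the claim follows by applying this formula at the times $t$ and $T$.
\end{proof}

\end{document}
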